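# Constant expansion suffices: a proof by one exponential moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis, Rohatgi and Zampetakis proved that an $n\times k$ Gaussian matrix satisfies the Weight Distribution Condition once $n\gtrsim k\varepsilon^{-2}\log(1/\varepsilon)$. They deduced that compressed sensing with a random ReLU prior needs only constant expansion. We prove their theorem, with explicit constants, by a four-line estimate of one exponential moment. The proof uses no smoothing, no truncation, and no tail bound other than Markov's inequality.

## 1. Introduction

Let $W\in\mathbb R^{n\times k}$ have independent rows $w_1,\dots,w_n\sim N(0,I_k)$. For $x,y\in\mathbb R^k$ put

$$S(x,y)=\{i:\langle w_i,x\rangle>0,\ \langle w_i,y\rangle>0\},\qquad Q_{x,y}=\mathbb E\big[\mathbf 1\{1\in S(x,y)\}\,w_1w_1^{\mathsf T}\big],$$

$$Z=\sup_{x,y}\Big\|\sum_{i\in S(x,y)}w_iw_i^{\mathsf T}-nQ_{x,y}\Big\|,$$

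where $\|\cdot\|$ is the operator norm. The sum is the matrix $W_{+,x}^{\mathsf T}W_{+,y}$ of [1]. The matrix $W$ satisfies the (normalized) *Weight Distribution Condition* (WDC) with parameter $\varepsilon$ if $Z\le\varepsilon n$.

**Theorem 1.** *For $n\ge k\ge1$ and $0<\varepsilon\le1$,*

$$\mathbb P(Z>\varepsilon n)\le 2\,(3en/k)^{2k}\,e^{-\varepsilon^2n/128}.\tag{1}$$

*In particular, if $n\ge10^4\,k\,\varepsilon^{-2}\log(2/\varepsilon)$, the WDC fails with probability at most $e^{-\varepsilon^2n/256}\le e^{-20k}$.*

This gives the main theorem of Daskalakis, Rohatgi and Zampetakis [1, Theorem 3.2]. They write $\log(1/\varepsilon)$, which is equivalent to $\log(2/\varepsilon)$ when $\varepsilon$ is bounded away from $1$. That restriction is implicit in their statement, since at $\varepsilon=1$ their hypothesis would allow $n=1$.

### Previous work

Hand and Voroninski [2] introduced the WDC and proved it for $n\ge C_\varepsilon k\log k$. Huang, Hand, Heckel and Voroninski [3] showed that the WDC, together with a restricted isometry condition, gives efficient recovery.

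The factor $\log k$ was removed in [1]. That proof:

- replaces the indicators by continuous upper and lower approximations;
- conditions on the norm of $W$ and on the norms of its rows;
- applies Bernstein's inequality at each point;
- develops a concentration theorem for "pseudo-Lipschitz" functions, using randomly perturbed aspherical nets;
- estimates the volumes of the relevant pseudo-balls;
- proves that $Q_{x,y}$ is Lipschitz.

The closest later argument I know is [4, Lemma 10 and Appendix C.6], a five-step proof of uniform concentration for matrices of this kind. It starts from the same $1/4$-net as we do. It then splits $\langle w,u\rangle^2$ into a truncated part, treated as a bounded function class, and a remainder.

Vapnik–Chervonenkis (VC) arguments for related problems about wedges and polytopes appear in Tan–Vershynin [5] and Kim–Lee [6]. Cocola [7] extends recovery to non-expansive networks through a weaker condition, which on the first layer is the WDC itself.

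### What is new

The contribution is the proof in Section 2. It needs none of the six ingredients listed above, and it avoids the truncation in [4]. It invokes no theorem about VC classes or empirical processes.

The tools are classical. Symmetrizing and then counting is the idea of Vapnik and Chervonenkis [8], and bounding a maximum by a sum of exponential moments is familiar from Massart's finite class lemma [9].

What makes the proof short is the treatment of the unbounded weights $\langle w_i,u\rangle^2$. Averaging over random signs gives a product of hyperbolic cosines over $S(x,y)$. Since $\cosh\ge1$, the product can be extended to all rows. Then $x$ and $y$ disappear, and the expectation factors into one-dimensional integrals.

The resulting bound covers all $n\ge k$. By comparison, the failure probability obtained in the proof in [1] contains a term $ne^{-k/8}$.

Section 3 deduces the recovery theorem [1, Theorem 1.1], using the same deterministic result from [3] that [1] uses. Section 4 gives two complements that the main proof does not need: a short proof of the pseudo-Lipschitz theorem of [1] with a better bound, and the sharp dependence on $\varepsilon$.

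## 2. Proof of Theorem 1

Let $\mathcal S=\{S(x,y):x,y\in\mathbb R^k\}$. This family of subsets of $[n]$ depends on $W$. Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, independent of $W$.

We use three textbook facts, whose proofs are included for completeness.

**(a) Counting.** *For every $W$, there are at most $(en/k)^k$ sets of the form $\{i:\langle w_i,x\rangle>0\}$. Hence $|\mathcal S|\le(en/k)^{2k}$.*

Let $R(n,k)$ be the largest number of regions into which $n$ affine hyperplanes cut $\mathbb R^k$. Adding one hyperplane at a time gives $R(n,k)\le R(n-1,k)+R(n-1,k-1)$. Therefore $R(n,k)\le\sum_{j\le k}\binom nj\le(en/k)^k$.

Take the hyperplanes $\langle w_i,z\rangle=1$ with $w_i\neq0$. For large $t$, the point $tx$ lies on none of them, and $\langle w_i,x\rangle>0$ exactly when $\langle w_i,tx\rangle>1$. So the region containing $tx$ determines the set.

**(b) A net.** *There is a fixed set $U$ of at most $9^k$ unit vectors such that $\|B\|\le2\max_{u\in U}|u^{\mathsf T}Bu|$ for every symmetric $k\times k$ matrix $B$.*

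Take a maximal $1/4$-separated subset of the sphere. The balls of radius $1/8$ about its points have disjoint interiors and lie in a ball of radius $9/8$, so $|U|\le 9^k$. Moving a unit vector $v$ to a nearest point of $U$ changes $v^{\mathsf T}Bv$ by at most $\|B\|/2$.

**(c) Symmetrization.** *For $s\ge0$,*

$$\mathbb E e^{sZ}\le\mathbb E\exp\Big(2s\max_{S\in\mathcal S}\Big\|\sum_{i\in S}\sigma_iw_iw_i^{\mathsf T}\Big\|\Big).$$

Let $X_i(x,y)=\mathbf 1\{i\in S(x,y)\}w_iw_i^{\mathsf T}$. This random function depends only on $w_i$. Let the $X_i'$ be independent copies, and write $\|X\|_\infty=\sup_{x,y}\|X(x,y)\|$. Then

$$\mathbb Ee^{sZ}\le\mathbb Ee^{s\|\sum(X_i-X_i')\|_\infty}=\mathbb Ee^{s\|\sum\sigma_i(X_i-X_i')\|_\infty}\le\mathbb Ee^{2s\|\sum\sigma_iX_i\|_\infty}.$$

The first step is Jensen's inequality, and the second is the symmetry of $X_i-X_i'$. The third is the triangle inequality together with $e^{a+b}\le\frac12(e^{2a}+e^{2b})$.

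### The estimate

Let $g\sim N(0,1)$ and $0\le\lambda\le1/4$. Then

$$
\begin{aligned}
\mathbb E e^{\lambda Z/4}
&\le \mathbb E\,\max_{u\in U}\,\max_{S\in\mathcal S}\,\exp\Big|\lambda\sum_{i\in S}\sigma_i\langle w_i,u\rangle^2\Big|\\
&\le 2\sum_{u\in U}\mathbb E\sum_{S\in\mathcal S}\ \prod_{i\in S}\cosh\big(\lambda\langle w_i,u\rangle^2\big)\\
&\le 2\,(en/k)^{2k}\sum_{u\in U}\mathbb E\prod_{i=1}^n\cosh\big(\lambda\langle w_i,u\rangle^2\big)\\
&\le 2\,(3en/k)^{2k}\,\big(\mathbb E\cosh(\lambda g^2)\big)^n .
\end{aligned}\tag{2}
$$

The four lines are justified as follows.

1. Apply (c) and then (b).
2. Bound the maxima by sums, use $e^{|t|}\le e^t+e^{-t}$, and average over the signs with $W$ fixed.
3. Use $\cosh\ge1$, and then (a).
4. The rows are independent, $\langle w_i,u\rangle\sim N(0,1)$, and $|U|\le9^k$.

For $m\ge2$ we have $\mathbb Eg^{2m}=1\cdot3\cdots(2m-1)\le\frac38\,2^m m!$. Hence

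$$\mathbb E\cosh(\lambda g^2)\le1+\tfrac38\sum_{j\ge1}(2\lambda)^{2j}\le1+2\lambda^2\le e^{2\lambda^2}.$$

Markov's inequality now gives

$$\mathbb P(Z>\varepsilon n)\le2(3en/k)^{2k}\exp\big(2\lambda^2n-\lambda\varepsilon n/4\big).$$

Taking $\lambda=\varepsilon/16$ proves (1).

The second assertion is arithmetic. Put $r=n/k$, $L=\log(2/\varepsilon)\ge\log2$ and $r_0=10^4\varepsilon^{-2}L$. The prefactor in (1) is at most $(16r)^{2k}$. Since $16r_0\le2^{16}e^{2L}L\le e^{19L}$, we have

$$2\log(16r_0)\le38L\le\varepsilon^2r_0/256 .$$

The function $\log(16r)/r$ decreases for $r\ge1$. So for all $r\ge r_0$ the prefactor is at most $e^{\varepsilon^2n/256}$. Finally, $\varepsilon^2n/256\ge38Lk\ge20k$. ∎

**Remark.** Gaussianity entered only through the moments of $\langle w_i,u\rangle$. The same proof therefore works for i.i.d. sub-Gaussian rows, including discrete ones. The constants then depend on the sub-Gaussian norm, and $Q_{x,y}$ is the corresponding mean.

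## 3. Compressed sensing with constant expansion

Let

$$G(x)=\mathrm{ReLU}\big(W^{(d)}\cdots\mathrm{ReLU}(W^{(1)}x)\cdots\big),$$

where $W^{(j)}\in\mathbb R^{n_j\times n_{j-1}}$, $n_0=k$ and $n_d=n$. We observe $b=AG(x_*)+\eta$ with $A\in\mathbb R^{m\times n}$, and set $f(x)=\frac12\|AG(x)-b\|^2$.

The matrix $A$ satisfies the *Range Restricted Isometry Condition* (RRIC) with parameter $\varepsilon$ if

$$|\langle Av,Av'\rangle-\langle v,v'\rangle|\le\varepsilon\|v\|\|v'\|$$

whenever each of $v,v'$ is a difference of two points in the range of $G$.

We quote the following deterministic theorem. It predates [1] and says nothing about which matrices satisfy the WDC.

**Theorem A** ([3, Theorem 3.1]). *There are universal constants $K_1,\dots,K_7>0$ with the following property. Suppose that every $\sqrt{n_j}\,W^{(j)}$ satisfies the WDC and $A$ satisfies the RRIC, with parameter $\varepsilon\le K_1d^{-90}$. Suppose also that $\|\eta\|\le K_2d^{-42}2^{-d/2}\|x_*\|$.*

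*Run subgradient descent on $f$ from any $x_0\ne0$ with step size $K_32^d/d^2$, negating the iterate before each step if this lowers $f$. Then for some $N\le K_42^df(x_0)/(d^4\varepsilon\|x_*\|^2)$,*

$$\|x_N-x_*\|\le K_5d^9\sqrt\varepsilon\,\|x_*\|+K_6d^62^{d/2}\|\eta\|,$$

*and for all $t>N$,*

$$\|x_t-x_*\|\le\Big(1-\frac{7K_3}{8d^2}\Big)^{t-N}\|x_N-x_*\|+K_72^{d/2}\|\eta\|.$$

The bound on $N$ is written in scale-invariant form. It follows from the statement in [3] by rescaling to $\|x_*\|=1$.

**Corollary 2** ([1, Theorem 1.1]). *Let $\varepsilon=\min(1,K_1d^{-90})$. Let the $W^{(j)}$ and $A$ be independent, with i.i.d. $N(0,1/n_j)$ and $N(0,1/m)$ entries respectively. Suppose that*

$$n_j\ge10^4\varepsilon^{-2}\log(2/\varepsilon)\,n_{j-1}\quad(1\le j\le d),\qquad m\ge2048\,\varepsilon^{-2}kd\log(en/k).$$

*Then, with probability at least $1-e^{-k}$, the conclusions of Theorem A hold for all $x_*\neq0$ and all $\eta$ obeying its noise bound. Thus expansion $\mathrm{poly}(d)$ and $k\log n\cdot\mathrm{poly}(d)$ measurements suffice for efficient recovery up to error $O(2^{d/2}\|\eta\|)$.*

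*Proof.* Since $n_{j-1}\ge jk$, Theorem 1 shows that some layer fails the WDC with probability at most $\sum_{j\ge1}e^{-20jk}\le e^{-2k}$.

For the RRIC we count subspaces, as in [2]. Condition on $G$. By (a), each layer has at most $(en/k)^k$ activation patterns on a given subspace of dimension at most $k$. The layer acts linearly on the points with a given pattern. By induction, the range of $G$ is covered by at most $(en/k)^{kd}$ subspaces of dimension at most $k$. So any four points of the range lie in one of at most $(en/k)^{4kd}$ fixed subspaces of dimension at most $4k$.

Let the columns of $P$ be an orthonormal basis of one such subspace. Then $\sqrt m\,AP$ is a standard Gaussian matrix. The argument of Section 2, with the single set $[m]$ in place of the family $\mathcal S$, gives

$$\mathbb P\big(\|P^{\mathsf T}A^{\mathsf T}AP-I\|>\varepsilon\big)\le2\cdot9^{4k}e^{-\varepsilon^2m/128}.$$

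Put $\Lambda=kd\log(en/k)\ge k$. By a union bound, the RRIC fails with probability at most $e^{14\Lambda-16\Lambda}\le e^{-2k}$. The total failure probability is at most $2e^{-2k}\le e^{-k}$, and outside this event Theorem A applies. ∎

The further applications in [1, Theorem 1.2] use the WDC theorem only as a black box, so Theorem 1 can be substituted there as well.

## 4. Two complements

### 4.1 The pseudo-Lipschitz theorem

Section 2 bypasses the general concentration theorem [1, Theorem 4.4]. That theorem also has a short proof, because one very bad point forces a large volume of bad points.

Let $\mathcal B$ be the unit ball of $\mathbb R^k$, let $0<\delta<1$ and $\gamma>0$, and let $H=(1+\delta/2)\mathcal B\setminus(1-\delta/2)\mathcal B$.

**Proposition 3.** *Let $\theta$ be a random parameter, and let $f_\theta,h:(\mathbb R^k)^d\to\mathbb R$ be jointly measurable functions. Assume the following.*

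1. *For every $z\in H^d$, $\ \mathbb P(f_\theta(z)>h(z)+\varepsilon)\le p$.*
2. *For every value $t$ of $\theta$ there is a symmetric convex set $B_t$ with $\mathrm{vol}(B_t\cap\delta\mathcal B)\ge\gamma\,\mathrm{vol}(\delta\mathcal B)$, such that $|f_t(x)-f_t(z)|\le\varepsilon$ whenever $z-x\in B_t^d$.*
3. *We have $|h(x)-h(z)|\le D$ whenever $x\in(S^{k-1})^d$ and $z-x\in(\delta\mathcal B)^d$.*

*Then $f_\theta\le h+2\varepsilon+D$ on all of $(S^{k-1})^d$, except with probability at most $\gamma^{-d}(1+2/\delta)^{kd}p$.*

The failure probability in [1] is the larger quantity $\gamma^{-2d}(4/\delta)^{2kd}p$.

*Proof.* Let $V$ be the volume of $E=\{z\in H^d:f_\theta(z)>h(z)+\varepsilon\}$. By Fubini's theorem,

$$\mathbb EV\le p\,(1+\delta/2)^{kd}\,\mathrm{vol}(\mathcal B)^d.$$

Suppose the conclusion fails at $x$. By assumptions 2 and 3, the set $E$ contains $x+\big(\frac12(B_\theta\cap\delta\mathcal B)\big)^d$ up to a null set. Hence $V\ge\gamma^d(\delta/2)^{kd}\mathrm{vol}(\mathcal B)^d$. Apply Markov's inequality to $V$. ∎

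### 4.2 The sharp dependence on $\varepsilon$

If one quotes Dudley's chaining bound, the same computation removes the factor $\log(1/\varepsilon)$. The resulting rate is the one that VC theory predicts, and I claim no priority for it.

**Proposition 4.** *There is a universal $c>0$ such that, for $0<\varepsilon\le1$,*

$$\mathbb P(Z>\varepsilon n)\le3\cdot15^k e^{-c\varepsilon^2n}.$$

*Conversely, for $k\ge2$ and $0<\varepsilon\le1/4$,*

$$\mathbb P(Z\le\varepsilon n)\le\mathbb P(\chi^2_{k-1}\le8\varepsilon^2n).$$

*So the number of rows needed for the WDC is of order exactly $k/\varepsilon^2$.*

*Proof.* We use the following standard bound. Let $\mathcal S\ni\emptyset$ be a family of subsets of $[n]$ with VC dimension at most $v$. For $a\in\mathbb R^n$, let $M=\max_{S\in\mathcal S}|\sum_{i\in S}\sigma_ia_i|$. Then, for a universal constant $C$,

$$\mathbb P_\sigma\big(M>C\|a\|_2(\sqrt v+t)\big)\le2e^{-t^2}\qquad(t\ge0).$$

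This is [10, Theorems 8.1.6 and 8.3.18], applied with the probability measure $\mu(i)=a_i^2/\|a\|_2^2$.

Our family contains $S(x,-x)=\emptyset$. Its VC dimension is less than $10k$, by (a) applied to any $10k$ rows and the inequality $(10e)^2<2^{10}$. So for a universal $K\ge1$,

$$M\le\sqrt K\|a\|_2(\sqrt k+T)\le K\|a\|_2^2+k/2+T^2/2,$$

where $T\ge0$ satisfies $\mathbb P_\sigma(T>t)\le2e^{-t^2}$. Integrating this tail gives $\mathbb E_\sigma e^{T^2/2}\le3$.

Now let all $a_i\ge0$. Apply the last bound to the coordinates with $a_i\le1$, and bound the contribution of the others by their sum. This gives

$$\mathbb E_\sigma e^M\le3e^{k/2}\prod_{i=1}^n e^{K\min(a_i,a_i^2)}.$$

Insert this into the first line of (2), with $a_i=\lambda\langle w_i,u\rangle^2$, and sum over $u\in U$. For $\lambda\le1/(4K)$, the inequality $e^s\le1+se^s$ gives

$$\mathbb Ee^{K\min(\lambda g^2,\lambda^2g^4)}\le1+K\lambda^2\,\mathbb E\big[g^4e^{g^2/4}\big]=1+12\sqrt2\,K\lambda^2\le e^{17K\lambda^2}.$$

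Since $9\sqrt e<15$, we obtain $\mathbb Ee^{\lambda Z/4}\le3\cdot15^ke^{17K\lambda^2n}$. Markov's inequality with $\lambda=\varepsilon/(136K)$ proves the first claim.

For the converse, fix $x\ne0$. Almost surely $S(x,x)$ and $S(-x,-x)$ partition $[n]$, so $\|W^{\mathsf T}W-nI\|\le2Z$. Let $v_1,\dots,v_k$ be the columns of $W$. If $Z\le\varepsilon n$, then

$$\sum_{j\ge2}\langle v_1,v_j\rangle^2\le4\varepsilon^2n^2\qquad\text{and}\qquad\|v_1\|^2\ge n/2 .$$

The ratio of the two left-hand sides is then at most $8\varepsilon^2n$. This ratio has the $\chi^2_{k-1}$ distribution, as one sees by conditioning on $v_1$. ∎

## References

[1] C. Daskalakis, D. Rohatgi, M. Zampetakis. *Constant-expansion suffices for compressed sensing with generative priors.* NeurIPS 2020. arXiv:2006.04237.

[2] P. Hand, V. Voroninski. *Global guarantees for enforcing deep generative priors by empirical risk.* IEEE Trans. Inform. Theory 66 (2020). arXiv:1705.07576.

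[3] W. Huang, P. Hand, R. Heckel, V. Voroninski. *A provably convergent scheme for compressive sensing under random generative priors.* J. Fourier Anal. Appl. 27 (2021). arXiv:1812.04176.

[4] *When both layers learn: training dynamics of representing linear models via ReLU networks.* arXiv:2606.04476 (2026).

[5] Y. S. Tan, R. Vershynin. *Phase retrieval via randomized Kaczmarz: theoretical guarantees.* Inf. Inference 8 (2019). arXiv:1706.09993.

[6] S. Kim, K. Lee. *Max-affine regression via first-order methods.* arXiv:2308.08070 (2023).

[7] J. Cocola. *Signal recovery with non-expansive generative network priors.* arXiv:2204.13599 (2022).

[8] V. N. Vapnik, A. Ya. Chervonenkis. *On the uniform convergence of relative frequencies of events to their probabilities.* Theory Probab. Appl. 16 (1971).

[9] P. Massart. *Some applications of concentration inequalities to statistics.* Ann. Fac. Sci. Toulouse Math. 9 (2000).

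[10] R. Vershynin. *High-Dimensional Probability.* First edition, Cambridge University Press, 2018.
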